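\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,stmaryrd,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
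\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[F-signature function of quotient singularities]{An elementary computation of the F-signature function of quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caminata and De Stefani that describes the F-signature function of a quotient singularity $\kk\ps{x_1,\ldots,x_d}^G$ as a quasi-polynomial. Free summands are counted directly, using a variant of Dedekind's argument for the independence of characters in place of the Auslander correspondence and ramification theory. We also recover the multiplicities of all the other summands, and we obtain the formulas for cyclic groups by expanding a single product.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a complete Noetherian local domain of dimension $d$ and characteristic $p>0$, with perfect residue field. Its \emph{F-signature function} sends $e\in\N$ to the largest rank $FS(e)$ of a free direct summand of the $R$-module $R^{1/p^e}$. It first appeared in work of Smith and Van den Bergh \cite{SVdB}. The ratios $FS(e)/p^{de}$ converge \cite{Tucker}, and their limit is the F-signature of Huneke and Leuschke \cite{HL}.

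In this article $\kk$ is an algebraically closed field of characteristic $p$, and $G\subseteq\mathrm{Gl}(d,\kk)$ is a finite group of order $n$ prime to $p$. It acts on $S=\kk\ps{x_1,\ldots,x_d}$ through the space $V$ of linear forms, and $R=S^G$. We write $G_c$ for the set of \emph{$c$-pseudoreflections} in $G$, namely the elements whose fixed space in $V$ has dimension $c$. We assume that $G$ is \emph{small}, meaning that $G_{d-1}=\emptyset$. We also take $n>1$, since $FS(e)=p^{de}$ for the trivial group.

Watanabe and Yoshida showed that $R$ has F-signature $1/n$ \cite[Theorem 4.2]{WY}, and Hashimoto and Nakajima found the corresponding limits for the non-free summands \cite{HN}. Caminata and De Stefani then determined the shape of the whole function \cite[Theorem A]{CDS}. Our purpose is to give a simpler proof of their result.

\begin{theoremx}[see Theorem \ref{thm:main}]\label{thmA}
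There are functions $\varphi_0,\ldots,\varphi_d:\N\to\Q$, periodic of period at most $|G|-1$ and therefore bounded, such that
\[
FS(e)=\sum_{c=0}^d\varphi_c(e)\,p^{ce}\qquad\text{for all }e\in\N.
\]
They have the following properties.
\begin{enumerate}
\item The function $\varphi_c$ vanishes identically exactly when $G_c=\emptyset$.
\item One has $\varphi_c(e)=|G_c|/|G|$ whenever $p^e\equiv1$ modulo $|G|$.
\end{enumerate}
Furthermore, $\varphi_d(e)=1/|G|$ and $\varphi_{d-1}(e)=0$ for every $e$.
\end{theoremx}

The proof in \cite{CDS} has two stages. First, $FS(e)$ is identified with the dimension of the invariants of a finite-dimensional representation. Second, this dimension is computed with characters. The depth lies in the first stage, which is quoted there from the literature. It combines the decomposition of $R^{1/p^e}$ into modules of covariants \cite{SVdB} with the Auslander correspondence. In \cite[Section 2]{HN} it is derived from an equivalence of categories of reflexive modules. That equivalence rests on Auslander's description of $\End_R(S)$ \cite{Aus}, whose standard proof uses localization in codimension one, inertia groups and separable algebras (see \cite{IT}). Another route to the first stage is the contraction of splitting ideals proved by Jeffries and Smirnov \cite[Lemma 4.2]{JS}. It depends on the theorem of Schwede and Tucker on extending Cartier maps along covers that are \'etale in codimension one.

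We replace all of this by an induction on the number of terms in a sum (Lemma \ref{lem:key}) and an averaging argument (Proposition \ref{prop:count}). The module $R^{1/p^e}$ is never decomposed, and no ramification theory is needed. The only outside results used for Theorem \ref{thmA} are basic Galois theory, Nakayama's lemma and the orthogonality of characters.

The statements of these two steps are known: the first is Auslander's theorem, and the second follows from either route above. What we contribute is the direct argument. The induction adapts the classical Dedekind--Artin proof of the independence of characters. Similar twisted commutators are used by Gaddis, Kirkman, Moore and Won \cite[Section 2]{GKMW}, who credit Brown and Lorenz, to check a homological criterion for Auslander's theorem. For the second stage we keep the product formula from the proof of \cite[Theorem 3.4]{HN} and, as in \cite{CDS}, sort its terms by the sets $G_c$.

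The same lemma yields the more general form of the theorem \cite[Theorem 3.8]{CDS}, which concerns every indecomposable summand of $R^{1/p^e}$ (see Theorem \ref{thm:mult}). We also reprove the second main result of \cite{CDS}. It involves functions $\psi_i$ that count solutions of congruences, recalled in Notation \ref{not:psi}.

\begin{theoremx}[see Theorem \ref{thm:cyclic}]\label{thmB}
Suppose that $G$ is cyclic, and let $r_e$ be the remainder of $p^e$ modulo $n$. Then
\[
\varphi_c(e)=\frac1n\sum_{i=c}^d(-1)^{i-c}\binom ic\psi_i(e)\,r_e^{i-c}.
\]
\end{theoremx}

The original proof cuts a cube into boxes and counts lattice points in each of them. Here the formula comes from expanding the polynomial $\sum_c\varphi_c(e)X^c$ in powers of $X-r_e$.

Section \ref{sec:background} fixes notation and states the textbook facts that we use. Section \ref{sec:quotient} proves Theorem \ref{thmA} and its extension to the other summands. Section \ref{sec:cyclic} proves Theorem \ref{thmB}, and Section \ref{sec:examples} contains two examples.

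\section{Background}\label{sec:background}

\subsection{F-signature function and invariants}
The largest rank $\frk_R(M)$ of a free summand of a finitely generated $R$-module $M$ is the largest $a$ for which there are $f_1,\ldots,f_a\in M$ and $R$-linear maps $u_1,\ldots,u_a:M\to R$ with $u_i(f_j)=\delta_{ij}$. Thus $FS(e)=\frk_R(R^{1/p^e})$. A function of $e$ has at most one expression $\sum_c\varphi_c(e)p^{ce}$ with periodic coefficients, because a polynomial is determined by infinitely many of its values.

\begin{Notation}
Given $e\in\N$, put $q=p^e$, and let $r=r_e\in\{1,\ldots,n-1\}$ be its remainder modulo $n$. Let $\m$ be the maximal ideal of $S$, and set
\[
T=S^{1/q},\qquad W=T/\m T,\qquad \rho=\frac1n\sum_{g\in G}g.
\]
\end{Notation}

For any basis $x_1,\ldots,x_d$ of $V$, the monomials $x_1^{a_1/q}\cdots x_d^{a_d/q}$ with $0\leq a_i<q$ form an $S$-basis of $T$, and hence a $\kk$-basis of $W$. The rule $g(s^{1/q})=(gs)^{1/q}$ extends the action of $G$ from $S$ to $T$, and $T^G=R^{1/q}$. On each of $S$, $T$ and $W$, the operator $\rho$ is an $R$-linear projection onto the invariants. In particular, $T^G\to W^G$ is surjective.

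Let $K\subseteq L$ be the fraction fields of $R\subseteq S$. Multiplying a denominator by its other conjugates, one can write any element of $L$ with denominator in $R$. Hence $K=L^G$, and every $R$-linear endomorphism of $S$ extends to a $K$-linear endomorphism of $L$. By the theorems of Artin and Dedekind \cite[Chapter VI, Theorems 1.8 and 4.1]{Lang}, $[L:K]=n$ and the elements of $G$ are linearly independent over $L$. Therefore
\begin{equation}\label{eq:galois}
\End_K(L)=\bigoplus_{g\in G}Lg.
\end{equation}

\subsection{Non-modular representation theory}
Let $\mu_m$ be the group of complex $m$-th roots of unity. Choose an isomorphism from the group of $n$-th roots of unity in $\kk$ to $\mu_n$, and call the image of a root its \emph{lift}. If $U$ is a finite-dimensional $\kk$-representation of $G$, its Brauer character $\chi_U$ sends $g$ to the sum of the lifts of the eigenvalues of $g$ on $U$. Since $p\nmid n$, any two such representations satisfy the orthogonality formula
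\begin{equation}\label{eq:orth}
\dim_\kk\Hom_G(U',U)=\frac1n\sum_{g\in G}\chi_{U'}(g^{-1})\chi_U(g);
\end{equation}
see \cite[\S15.5 and \S18.1]{Serre} or \cite[Proposition 3.8]{HN}. For $U'=\kk$, it says that $\dim_\kk U^G$ is the average of $\chi_U$.

We denote by $\zeta_1(g),\ldots,\zeta_d(g)$ the lifts of the eigenvalues of $g$ on $V$, and we abbreviate $[m]_z=1+z+\cdots+z^{m-1}$. If $1\neq z\in\mu_n$, then $[m]_z=(1-z^m)/(1-z)$ depends only on $m$ modulo $n$. So
\begin{equation}\label{eq:geom}
[q]_1=q,\qquad [q]_z=[r]_z\quad\text{for }1\neq z\in\mu_n.
\end{equation}

\section{F-signature function of quotient singularities}\label{sec:quotient}

We start with the lemma that exploits the smallness of $G$.

\begin{Lemma}[Auslander]\label{lem:key}
Every $R$-linear map $u:S\to S$ has the form $\sum_{g\in G}a_gg$ with all $a_g\in S$. In particular, $u(\m)\subseteq\m$.
\end{Lemma}

\begin{proof}
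By \eqref{eq:galois} we have $u=\sum_g a_gg$ with $a_g\in L$. We show that all $a_g$ lie in $S$ by induction on the number of nonzero coefficients. If there is just one, it equals $u(1)\in S$. If there are at least two, fix $g$ and choose $h\neq g$ with $a_h\neq0$. For each $\ell\in V$, the map
\[
s\longmapsto u(\ell s)-h(\ell)\,u(s)=\sum_{\gamma\in G}a_\gamma\,(\gamma\ell-h\ell)\,\gamma(s)
\]
is an $R$-linear endomorphism of $S$ with fewer nonzero coefficients. Hence $a_g(g\ell-h\ell)\in S$ for all $\ell\in V$. As $G$ is small, $g-h=h(h^{-1}g-1)$ has rank at least two on $V$. After a linear change of variables, we thus have $a_gx_1\in S$ and $a_gx_2\in S$. The equation $x_2(a_gx_1)=x_1(a_gx_2)$ shows that $x_1$ divides $a_gx_1$ in $S$, so $a_g\in S$.
\end{proof}

\begin{Proposition}\label{prop:count}
For every $e\in\N$, we have $FS(e)=\dim_\kk W^G$.
\end{Proposition}

\begin{proof}
Lift a basis of $W^G$ to elements $f_j\in T^G$. By Nakayama's lemma they are part of a basis of the free $S$-module $T$, so there are $S$-linear maps $v_i:T\to S$ with $v_i(f_j)=\delta_{ij}$. The maps $\rho v_i:T^G\to R$ show that $FS(e)\geq\dim_\kk W^G$.

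Conversely, let $f_j\in T^G$ and $u_i\in\Hom_R(T^G,R)$ satisfy $u_i(f_j)=\delta_{ij}$. For any $t\in T$, the map $s\mapsto u_i\rho(st)$ is an $R$-linear endomorphism of $S$, so it preserves $\m$ by Lemma \ref{lem:key}. Thus $u_i\rho(\m T)\subseteq\m$, and $u_i\rho$ induces a linear form $W\to S/\m=\kk$ with value $\delta_{ij}$ on the class of $f_j$. These classes are therefore linearly independent in $W^G$, and $FS(e)\leq\dim_\kk W^G$.
\end{proof}

\begin{Theorem}\label{thm:main}
Theorem \ref{thmA} holds with
\begin{equation}\label{eq:phi}
\varphi_c(e)=\frac1n\sum_{g\in G_c}\ \prod_{i:\,\zeta_i(g)\neq1}[r_e]_{\zeta_i(g)}.
\end{equation}
\end{Theorem}

\begin{proof}
Given $g\in G_c$, choose the variables so that $gx_i=\lambda_ix_i$. Then $g^q$ multiplies $x_i^{1/q}$ by $\lambda_i$. The monomial basis of $W$ and \eqref{eq:geom} give
\begin{equation}\label{eq:char}
\chi_W(g^q)=\prod_{i=1}^d[q]_{\zeta_i(g)}=q^c\prod_{i:\,\zeta_i(g)\neq1}[r]_{\zeta_i(g)}.
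\end{equation}
Since $g\mapsto g^q$ permutes $G$, the average of \eqref{eq:char} over $G$ is $\dim_\kk W^G$. By Proposition \ref{prop:count}, this means that $FS(e)=\sum_c\varphi_c(e)q^c$.

The remaining claims are read off from \eqref{eq:phi}. It depends only on $r_e$, so the period of $\varphi_c$ divides the order of $p$ in $(\Z/n)^\times$, which is at most $n-1$. An automorphism of $\Q(\mu_n)$ acts on $\mu_n$ as $z\mapsto z^j$ for some $j$ prime to $n$, and it takes the term of $g$ to the term of $g^j$. Since $g\mapsto g^j$ permutes $G_c$, the sum is Galois invariant, hence rational. If $r_e=1$, every factor equals $1$, which proves (2). This case does occur, so $\varphi_c\neq0$ when $G_c\neq\emptyset$, whereas the sum is empty when $G_c=\emptyset$. This proves (1). Finally, $G_d=\{1\}$ and $G_{d-1}=\emptyset$ give $\varphi_d=1/n$ and $\varphi_{d-1}=0$.
\end{proof}

The proof of Theorem \ref{thmA} is now complete, and we turn to the non-free summands. Let $V_\alpha$ run over the irreducible representations of $G$, with characters $\chi_\alpha$ and with $V_0$ trivial, and put $M_\alpha=(S\otimes_\kk V_\alpha)^G$. As $R$ is complete, a finitely generated $R$-module $N$ is a direct sum of indecomposables in an essentially unique way. We write $\mult(M,N)$ for the number of summands isomorphic to $M$. The part of the Auslander correspondence that we need follows quickly from Lemma \ref{lem:key}.

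\begin{Lemma}\label{lem:cov}
The $R$-modules $M_\alpha$ are indecomposable and pairwise non-isomorphic, and $\rank_RM_\alpha=\dim_\kk V_\alpha$.
\end{Lemma}

\begin{proof}
By Maschke's theorem, $V_\alpha^*\cong\kk G\varepsilon$ for some idempotent $\varepsilon\in\kk G$. Then $M_\alpha\cong\Hom_G(V_\alpha^*,S)\cong\varepsilon S$. Put $H(N)=\Hom_R(N,S)$, with $S$ and $G$ acting on the target. Lemma \ref{lem:key} and \eqref{eq:galois} give $H(S)=S\otimes_\kk\kk G$, so
\[
H(M_\alpha)\cong H(S)\varepsilon\cong S\otimes_\kk V_\alpha^*,
\]
compatibly with both actions. This gives the rank, as $\rank_SH(N)=\rank_RN$. It also shows that $M_\alpha$ determines the representation $H(M_\alpha)/\m H(M_\alpha)\cong V_\alpha^*$. A nonzero summand $N$ of $M_\alpha$ embeds in $S$, so $H(N)\neq0$, and $H(N)/\m H(N)\neq0$ by Nakayama's lemma. A nontrivial decomposition of $M_\alpha$ would therefore give one of $V_\alpha^*$, which is impossible.
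\end{proof}

\begin{Theorem}\label{thm:mult}
For all $e\in\N$ we have $\mult(M_\alpha,R^{1/p^e})=\sum_{c=0}^d\varphi^{(\alpha)}_c(e)\,p^{ce}$, where
\begin{equation}\label{eq:phialpha}
\varphi^{(\alpha)}_c(e)=\frac1n\sum_{g\in G_c}\chi_\alpha(g^{-r_e})\prod_{i:\,\zeta_i(g)\neq1}[r_e]_{\zeta_i(g)}.
\end{equation}
Each $\varphi_c^{(\alpha)}$ takes rational values, is periodic of period at most $|G|-1$, and is zero if $G_c=\emptyset$. Moreover, $\varphi_d^{(\alpha)}=\rank_RM_\alpha/|G|$ and $\varphi_{d-1}^{(\alpha)}=0$.
\end{Theorem}

\begin{proof}
Following Smith and Van den Bergh \cite[Proposition 3.2.1]{SVdB}, average a $\kk$-linear section of $T\to W$ to make it equivariant. By Nakayama's lemma, it induces an equivariant isomorphism $S\otimes_\kk W\cong T$, so that $R^{1/q}\cong(S\otimes_\kk W)^G$. Splitting $W$ into irreducibles and applying Lemma \ref{lem:cov} and \eqref{eq:orth}, we find
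\[
\mult(M_\alpha,R^{1/q})=\dim_\kk\Hom_G(V_\alpha,W)=\frac1n\sum_{g\in G}\chi_\alpha(g^{-q})\chi_W(g^q).
\]
Now insert \eqref{eq:char}. The properties of the coefficients follow as in Theorem \ref{thm:main}, because the automorphism given by $z\mapsto z^j$ takes $\chi_\alpha(g)$ to $\chi_\alpha(g^j)$, and $\chi_\alpha(1)=\rank_RM_\alpha$.
\end{proof}

\section{F-signature function of cyclic quotient singularities}\label{sec:cyclic}

Now let $G$ be generated by $\mathrm{diag}(\lambda^{t_1},\ldots,\lambda^{t_d})$, where $\lambda\in\kk$ is a primitive $n$-th root of unity. We identify $G$ with $\mu_n$ by sending this generator to the lift of $\lambda$. Then $\zeta_j(z)=z^{t_j}$, and we number the irreducible representations so that $\chi_\alpha(z)=z^\alpha$.

\begin{Notation}\label{not:psi}
For $J\subseteq\{1,\ldots,d\}$, let $g_J$ be the greatest common divisor of $n$ and the $t_j$ with $j\in J$. The elements of $G$ that fix $x_j$ for all $j\in J$ form the subgroup $\mu_{g_J}$. For $\beta\in\Z$, let $\theta_J^{(\beta)}(e)$ be the number of integer tuples $(a_j)_{j\notin J}$ with
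\[
0\leq a_j<r_e\qquad\text{and}\qquad\sum_{j\notin J}t_ja_j\equiv\beta\pmod{g_J}.
\]
Set $\psi_i^{(\beta)}=\sum_{|J|=i}g_J\theta_J^{(\beta)}$. We omit the superscript when $\beta=0$.
\end{Notation}

\begin{Theorem}\label{thm:cyclic}
For all $\alpha$ and $e$, there is an identity of polynomials
\begin{equation}\label{eq:taylor}
n\sum_{c=0}^d\varphi_c^{(\alpha)}(e)X^c=\sum_{i=0}^d\psi_i^{(r\alpha)}(e)\,(X-r)^i.
\end{equation}
Equivalently, $\varphi_c^{(\alpha)}(e)=\frac1n\sum_{i=c}^d\binom ic(-r)^{i-c}\psi_i^{(r\alpha)}(e)$. The case $\alpha=0$ is Theorem \ref{thmB}.
\end{Theorem}

\begin{proof}
Let $\delta(w)$ be $1$ if $w=1$ and $0$ otherwise. Then $[r]_w+(X-r)\delta(w)$ equals $X$ if $w=1$ and $[r]_w$ otherwise. By \eqref{eq:phialpha}, the left side of \eqref{eq:taylor} is thus
\[
\sum_{z\in\mu_n}z^{-r\alpha}\prod_{j=1}^d\Bigl([r]_{z^{t_j}}+(X-r)\delta(z^{t_j})\Bigr)
=\sum_J(X-r)^{|J|}\sum_{z\in\mu_{g_J}}z^{-r\alpha}\prod_{j\notin J}[r]_{z^{t_j}}.
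\]
The sum of $z^m$ over $\mu_{g_J}$ is $g_J$ if $g_J$ divides $m$, and $0$ otherwise. Multiplying out the last product, we see that the inner sum is $g_J\theta_J^{(r\alpha)}(e)$.
\end{proof}

\begin{Remark}
The formula in \cite[Theorem 4.10]{CDS} has $\alpha$ where ours has $r\alpha$. The reason is that the proof of \cite[Proposition 4.2]{CDS} numbers the characters by powers of the lift of $\lambda^{1/q}$, whereas our numbering does not depend on $e$.
\end{Remark}

We can also read off the vanishing criterion of \cite[Theorem 4.12]{CDS}.

\begin{Corollary}\label{cor:vanish}
Let $0\leq\ell\leq d-2$. The functions $\varphi_{\ell+1},\ldots,\varphi_{d-1}$ are all zero exactly when $g_J=1$ for every $J$ with $|J|=\ell+1$. In that case, $n\varphi_\ell(e)=\psi_\ell(e)-\binom d\ell r_e^{d-\ell}$.
\end{Corollary}

\begin{proof}
The condition on the $g_J$ says that only the identity fixes $\ell+1$ of the variables, that is, $G_{\ell+1}=\cdots=G_{d-1}=\emptyset$. The equivalence follows from Theorem \ref{thmA}(1). Under this condition, $\psi_i(e)=\binom di r^{d-i}$ for $i>\ell$. Subtract $X^d=\sum_i\binom di r^{d-i}(X-r)^i$ from \eqref{eq:taylor} with $\alpha=0$, and compare the coefficients of $X^\ell$.
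\end{proof}

\section{Examples}\label{sec:examples}

We close by recovering two computations from \cite{CDS}.

\begin{Example}[singularity $E_6$]
Let $p\geq5$, and let $G\subseteq\mathrm{Sl}(2,\kk)$ be the binary tetrahedral group. Each of its $23$ nontrivial elements has lifted eigenvalues $\zeta,\zeta^{-1}$ of order $2$, $3$, $4$ or $6$. Modulo each of these numbers $q\equiv\pm1$, so $[q]_\zeta[q]_{\zeta^{-1}}=|1-\zeta^q|^2/|1-\zeta|^2=1$. By Theorem \ref{thm:main},
\[
FS(e)=\frac{p^{2e}+23}{24},
\]
as first found by Brinkmann \cite{Brinkmann}.
\end{Example}

\begin{Example}[Veronese rings]
Let $d\geq2$ and $t_1=\cdots=t_d=1$. Corollary \ref{cor:vanish} applies with $\ell=0$, and $\psi_0=n\theta_\emptyset$. Hence
\[
FS(e)=\frac{p^{de}-r_e^d}{n}+\theta_\emptyset(e),
\]
where $\theta_\emptyset(e)$ counts the tuples in $\{0,\ldots,r_e-1\}^d$ whose sum is divisible by $n$.
\end{Example}

\end{document}
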